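\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Narrow operators and Lyapunov's theorem]
{Narrowness of strictly singular operators on $q$-concave spaces and
Lyapunov's convexity theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a Banach space valued nonatomic vector measure $m$, we prove that
either the range of $m$ on every set has convex closure, or
$\|f\|_2^2\le C\|\int f\,dm\|\,\|f\|_\infty$ for all bounded functions $f$
supported in some set of positive measure. From a refinement of this
inequality we deduce that an operator on a $q$-concave function space, in
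particular on $L^p$ with $1\le p<\infty$, is narrow whenever it fixes no copy
of $\ell^2$. This solves a problem posed by Plichko and Popov in 1990. We
also find all separable rearrangement invariant spaces for which the
conclusion holds. As an application, we characterize the Banach spaces in
which Lyapunov's convexity theorem holds up to closure. Among the spaces of
finite cotype, and among the subspaces of spaces with an unconditional basis,
they are exactly those which do not contain $\ell^2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an operator $T\colon X(\mu)\to E$ into a Banach space $E$, whose
domain is a $\sigma$-order continuous quasi-Banach function space over a
nonatomic probability $\mu$ and contains the constants. The theory of optimal
domains studies $T$ through the vector measure $m_T(A)=T(\chi_A)$ and its
integration operator $I_{m_T}$, see \cite{ORS}. For instance, Delgado and
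S\'anchez P\'erez \cite{DS} proved that a $q$-concave $T$ has a maximal
$q$-concave extension, namely $I_{m_T}$ acting on the $q$-concave core
$qL^1(m_T)$ of $L^1(m_T)$. Another property with an optimal domain is
narrowness \cite{CJJS}. The operator $T$ is \emph{narrow} if each set $A$
carries functions $s$ with $|s|=\chi_A$ and $\|Ts\|$ arbitrarily small.
Equivalently, the range of $m_T$ on each set has convex closure, so that
$m_T$ satisfies Lyapunov's convexity theorem up to closure. Two old problems
ask when this happens.

The first \emph{problem} concerns the range space. Which Banach spaces $E$
have the \emph{Lyapunov property}, meaning that the range of every nonatomic
$E$-valued measure has convex closure? The measure $A\mapsto\chi_A$ shows
that $L^1[0,1]$ and $L^2[0,1]$ fail it, and hence so does every space
containing $\ell^2$. Measures of bounded variation were treated by Uhl
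\cite{Uhl} and by Kadets and Popov \cite{KaPo}. For arbitrary measures,
Kadets and Shekhtman \cite{KS} proved that $c_0$ and $\ell^p$,
$1\le p<\infty$, $p\ne2$, have the property. Further examples are given in
\cite{Vl}.

The second problem concerns the operator. Compact operators are narrow, and
Plichko and Popov \cite{PP} asked in 1990 whether the same holds for strictly
singular operators, or even for those which fix no copy of $\ell^2$. The
basic case is $X(\mu)=L^p$, see the monograph \cite{PR}. Strictly singular
operators on $L^1$ are narrow by a theorem of Bourgain and Rosenthal
\cite{BR}, and Flores and Ruiz \cite{FR} dealt with regular operators into
order continuous Banach lattices. The closest result that we know is due to
Mykhaylyuk, Popov, Randrianantoanina and Schechtman \cite{MPRS}, who obtained
a positive answer when $1<p<\infty$ and $E$ has an unconditional basis.

In this paper we answer both problems by means of one inequality. We prove
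that a vector measure $m$ fails to be narrow if and only if
\begin{equation}\label{EQ: main}
\|f\|_2^2\le C\,\|I_m(f)\|_E\,\|f\|_\infty
\end{equation}
for all bounded $f$ supported in some set of positive measure (Theorem
\ref{THM: dichotomy}). Nothing is assumed on $E$ or on the variation of $m$.
For functions with values in $\{-1,0,1\}$ the estimate comes from a known
exhaustion argument \cite{KaPo,KS}. The point is that it holds for all
bounded functions. The proof follows Lindenstrauss' idea \cite{Li} of
perturbing an extreme point, which also underlies Knowles' criterion for
exact convexity \cite[Ch.\,IX]{DU}. We replace the Krein--Milman theorem by
Stegall's variational principle.

An Orlicz space version of \eqref{EQ: main} solves the Plichko--Popov
problem. If $X(\mu)$ is $q$-concave for some $q<\infty$ and $E$ is any Banach
space, then every operator $T\colon X(\mu)\to E$ which fixes no copy of
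$\ell^2$ is narrow (Theorem \ref{THM: PP}). For a separable rearrangement
invariant space, this conclusion holds if and only if the space contains the
closure of $L^\infty$ in $\exp L^2$ (Corollary \ref{COR: ri}). For $p>2$ we
get more: an operator on $L^p$ is not narrow exactly when it is an
isomorphism on \emph{every} copy of $\ell^2$ in some nonzero band (Theorem
\ref{THM: Lp}). We also answer negatively the question, considered in
\cite{MPRS}, of whether Rosenthal's description of the narrow operators on
$L^1$ remains true for $1<p<2$ (Proposition \ref{PROP: shift}).

The last section is devoted to the Lyapunov property. A Banach space fails it
if and only if it contains an affinely homeomorphic copy of the order
interval $\{f\in L^1[0,1]:0\le f\le1\}$ (Theorem \ref{THM: interval}). If the
space has finite cotype, or embeds in a space with an unconditional basis,
this happens if and only if it contains $\ell^2$ (Theorem
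\ref{THM: Lyapunov}). The latter equivalence is false for general Banach
spaces.

\section{Preliminaries}

We fix here the terminology and collect the known facts that will be needed.
All spaces are real, and operators are linear and continuous. Throughout, $E$
is a Banach space, $(\Omega,\Sigma,\mu)$ is a nonatomic probability space and
$\Sigma^+$ is the family of sets of positive measure. We write $\|\cdot\|_p$
for the norm of $L^p(\mu)$, and $L^p(A)$ for the subspace of functions
vanishing outside $A$. An operator is \emph{strictly singular} if it is not
an isomorphism on any closed infinite dimensional subspace. It is
\emph{$\ell^2$-singular} if it is not an isomorphism on any subspace
isomorphic to $\ell^2$.

\subsection{Function spaces and concavity}

A \emph{quasi-Banach function space} (quasi-B.f.s.) $X(\mu)$ is an ideal of
$L^0(\mu)$ with a complete lattice quasi-norm. We always assume that
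$\chi_\Omega\in X(\mu)$. The space is \emph{$\sigma$-order continuous} if
$f_n\downarrow0$ a.e.\ implies $\|f_n\|_{X(\mu)}\to0$. For $0<q<\infty$, an
operator $T$ on $X(\mu)$ is \emph{$q$-concave} if
$$
\Big(\sum_j\|Tf_j\|^q\Big)^{\frac1q}\le
C\,\Big\|\Big(\sum_j|f_j|^q\Big)^{\frac1q}\Big\|_{X(\mu)}
$$
for some $C$ and all finite families $(f_j)$. The space is $q$-concave if its
identity is. Inclusions between quasi-B.f.s.'s are continuous, and
$q$-concave spaces are $\sigma$-order continuous, see \cite[\S\,2]{DS}.

Let $\Phi\colon[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$ and
$\Phi(t)\ge t^2$. We call such a function \emph{admissible}, and put
$\|f\|_\Phi=\inf\{a>0:\int\Phi(|f|/a)\,d\mu\le1\}$. By convexity,
\begin{equation}\label{EQ: modular}
\|f\|_\Phi\le1+\int\Phi(|f|)\,d\mu.
\end{equation}
For $\Phi(t)=e^{t^2}-1$ we denote this norm by $\|\cdot\|_G$, and $G$ is the
closure of $L^\infty(\mu)$ in the corresponding Orlicz space. Recall that
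$\|f\|_q\le C_q\|f\|_G$ for all $q<\infty$.

A function $\rho\colon L^\infty(\mu)\to[0,\infty)$ will be called
\emph{locally $G$-bounded} if every $A\in\Sigma^+$ contains some
$B\in\Sigma^+$ such that $\rho(f)\le C\|f\|_G$ for some $C$ and all
$f\in L^\infty(B)$. The next lemma is a form of Pietsch's domination theorem.
Its proof uses the functional which defines the $q$-concave core in
\cite[\S\,3]{DS}.

\begin{lemma}\label{LEM: local}
Let $0<q<\infty$ and let $\rho\colon L^\infty(\mu)\to[0,\infty)$ satisfy
$\rho(tf)=|t|\rho(f)$ and
$$
\sum_j\rho(f_j)^q\le M\,\Big\|\sum_j|f_j|^q\Big\|_\infty
$$
for all finite families $(f_j)$. Then $\rho$ is locally $G$-bounded.
\end{lemma}

\begin{proof}
For $0\le g\in L^\infty(\mu)$ put
$\psi(g)=\sup\{\sum_j\rho(f_j)^q:\sum_j|f_j|^q\le g\}$. This function is
positively homogeneous and superadditive, and $0\le\psi(g)\le M\|g\|_\infty$.
Hence
$$
\pi(h)=\inf_{g\ge0}\big(M\|h+g\|_\infty-\psi(g)\big)
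$$
is a finite sublinear functional on $L^\infty(\mu)$, with
$\pi(-g)\le-\psi(g)$ for $g\ge0$. By the Hahn--Banach theorem there is a
linear $\lambda\le\pi$. Then $\lambda(g)\ge\psi(g)$ for $g\ge0$, so $\lambda$
is positive and $\rho(f)^q\le\lambda(|f|^q)$.

By the Yosida--Hewitt decomposition \cite{YH}, there are $0\le w\in L^1(\mu)$
and sets $D$ of measure arbitrarily close to $1$ such that
$\lambda(g)=\int gw\,d\mu$ for $g\in L^\infty(D)$. Given $A\in\Sigma^+$,
choose $D$ and $n$ so that $B=A\cap D\cap\{w\le n\}\in\Sigma^+$. On
$L^\infty(B)$ we have $\rho(f)\le n^{1/q}\|f\|_q\le n^{1/q}C_q\|f\|_G$.
\end{proof}

A \emph{sign on $A$} is a measurable function $s$ with $|s|=\chi_A$. For
$A\in\Sigma^+$ let $\mu_A$ be the normalized restriction of $\mu$ to $A$. A
\emph{Rademacher system on $A$} is a sequence $(r_k)$ of mean zero signs on
$A$ which are independent for $\mu_A$. Such systems exist because $\mu$ is
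nonatomic. A finite sum $\xi=\sum a_kr_k$ with $\sum a_k^2=1$ satisfies
$\int e^{t\xi}d\mu_A\le e^{t^2/2}$ for all $t\in\mathbb R$. Integrating in
$t$ against the centered Gaussian law of variance $\frac12$, we get
\begin{equation}\label{EQ: subgaussian}
\int e^{\xi^2/4}\,d\mu_A\le\sqrt2,\qquad\text{and so}\qquad\|\xi\|_G\le2.
\end{equation}

\subsection{Vector measures and narrow operators}

From now on $m\colon\Sigma\to E$ is a countably additive vector measure which
vanishes on the $\mu$-null sets. Such a measure is nonatomic. Conversely,
every nonzero nonatomic vector measure arises in this way, by taking for
$\mu$ a normalized Rybakov control measure. The integration operator
$I_m\colon L^\infty(\mu)\to E$ is weak$^*$-to-weak continuous. By the bounded
convergence theorem, it is also continuous from
$$
K_A=\{f\in L^\infty(\mu):|f|\le\chi_A\}
$$
into the norm topology of $E$. Here $K_A$ carries the topology of convergence
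in measure, which is the one given by $\|\cdot\|_1$ or by $\|\cdot\|_2$. We
refer to \cite{DU,ORS} for these facts.

We say that $m$ is \emph{narrow} if for all $A\in\Sigma$ and $\varepsilon>0$
there is a sign $s$ on $A$ with $\|I_m(s)\|<\varepsilon$. An operator $T$
from a $\sigma$-order continuous quasi-B.f.s.\ into $E$ agrees with $I_{m_T}$
on $L^\infty(\mu)$, so $T$ is narrow if and only if $m_T$ is. It is customary
to require also that $s$ has mean zero. This gives the same notion, see
Remark \ref{REM: meanzero}.

Write $R(m,A)$ for the norm closure of $\{m(B):B\in\Sigma,\,B\subset A\}$.
The following fact is well known.

\begin{lemma}\label{LEM: convex}
The measure $m$ is narrow if and only if $R(m,A)$ is convex for all
$A\in\Sigma$.
\end{lemma}

\begin{proof}
The signs on $A$ are the functions $2\chi_B-\chi_A$ with $B\subset A$. So
narrowness means that $\frac12m(A)\in R(m,A)$ for all $A$, which holds if
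these sets are convex. Conversely, if $m$ is narrow and $B,D\subset A$, then
$$
\tfrac12\big(m(B)+m(D)\big)=m(B\cap D)+\tfrac12m(B\triangle D)\in R(m,A).
$$
Thus the closed set $R(m,A)$ is midpoint convex, and hence convex.
\end{proof}

In particular, $E$ has the Lyapunov property if and only if all nonatomic
$E$-valued measures are narrow.

\section{A dichotomy for vector measures}

We will use Stegall's variational principle \cite{St} in the following form.
If $K$ is a nonempty closed bounded convex subset of a Hilbert space and
$F\colon K\to\mathbb R$ is lower semicontinuous and bounded below, then there
are vectors $\varphi$ of arbitrarily small norm such that
$F+\langle\varphi,\cdot\rangle$ attains its minimum on $K$.

It implies that a function which separates $0$ from the signs grows at least
quadratically around some point, in all directions supported in a fixed set.

\begin{lemma}\label{LEM: variational}
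Let $D\in\Sigma^+$ and let $N\colon K_D\to[0,\infty)$ be continuous, with
$N(0)=0$ and $N(s)\ge3$ for every sign $s$ on $D$. Then there are
$f_0\in K_D$, $\delta\in(0,1)$ and a subset $A\in\Sigma^+$ of $D$ such that,
whenever $|u|\le\delta\chi_A$, we have $f_0\pm u\in K_D$ and
\begin{equation}\label{EQ: second}
2\|u\|_2^2\le N(f_0+u)+N(f_0-u)-2N(f_0).
\end{equation}
\end{lemma}

\begin{proof}
The set $K_D$ is closed, bounded and convex in $L^2(\mu)$. So there is
$\varphi$ with $\|\varphi\|_2\le1$ such that
$$
F(f)=N(f)-\|f\|_2^2+\int\varphi f\,d\mu
$$
attains its minimum on $K_D$ at some $f_0$. We have $F(0)=0$, while
$F(s)\ge1$ for every sign $s$ on $D$. Hence $f_0$ is not a sign on $D$, and
$A=D\cap\{|f_0|\le1-\delta\}$ has positive measure for some $\delta\in(0,1)$.
If $|u|\le\delta\chi_A$, then $f_0\pm u\in K_D$ and
$F(f_0+u)+F(f_0-u)-2F(f_0)\ge0$. The terms containing $\varphi$ cancel, and
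the parallelogram law gives \eqref{EQ: second}.
\end{proof}

\begin{theorem}\label{THM: dichotomy}
For a vector measure $m$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $m$ is not narrow, that is, $R(m,D)$ is not convex for some
$D\in\Sigma$.
\item[(b)] There are $A\in\Sigma^+$ and $C>0$ such that
$$
\|f\|_2^2\le C\,\|I_m(f)\|\,\|f\|_\infty\quad\text{for all }f\in L^\infty(A).
$$
\item[(c)] There is $A\in\Sigma^+$ such that $I_m$ is a homeomorphism from
$K_A$ onto its image.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) There are $D\in\Sigma^+$ and $\kappa>0$ such that
$\kappa\|I_m(s)\|\ge3$ for every sign $s$ on $D$. Apply Lemma
\ref{LEM: variational} to $N(f)=\kappa\|I_m(f)\|$. By \eqref{EQ: second} and
the triangle inequality, $\|u\|_2^2\le\kappa\|I_m(u)\|$ whenever
$|u|\le\delta\chi_A$. Taking $u=\delta f/\|f\|_\infty$ gives (b) with
$C=\kappa/\delta$.

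(b) $\Rightarrow$ (c) The map $I_m$ is continuous on $K_A$, and
$\|f-g\|_2^2\le2C\|I_m(f)-I_m(g)\|$ for $f,g\in K_A$.

(c) $\Rightarrow$ (a) Every sign $s$ on $A$ has $\|s\|_1=\mu(A)$. Since the
inverse of $I_m|_{K_A}$ is continuous at $0$, the vectors $I_m(s)$ stay away
from $0$.
\end{proof}

Taking a maximal disjoint family of sets as in (b), which is necessarily
countable, we obtain a decomposition of an arbitrary nonatomic vector
measure.

\begin{corollary}
There is a countable measurable partition $(\Omega_n)_{n\ge0}$ of $\Omega$,
with possibly empty members, such that $R(m,A)$ is convex for all measurable
$A\subset\Omega_0$ and, for each $n\ge1$, inequality \eqref{EQ: main} holds
on $L^\infty(\Omega_n)$ with some constant $C_n$.
\end{corollary}

\begin{remark}\label{REM: meanzero}
If $m$ is narrow, then so is $(m,\mu)\colon\Sigma\to E\oplus_1\mathbb R$.
Otherwise $(m,\mu)$ satisfies (b) on some set $A$. Take signs $s_1,s_2$ on
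two halves of $A$ with $\|I_m(s_j)\|<\varepsilon$, and a mean zero function
$f=a_1s_1+a_2s_2$ with $\max|a_j|=1$. Then (b) gives
$\mu(A)/2\le2C\varepsilon$, which is false for small $\varepsilon$. Hence
every set carries signs $s$ for which both $\|I_m(s)\|$ and $|\int s\,d\mu|$
are small. Changing $s$ on a set of small measure, we recover the known fact
that the signs in the definition of narrowness can be taken with mean zero.
\end{remark}

\section{Narrowness of $\ell^2$-singular operators}

The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are not equivalent on any
infinite dimensional subspace, so \eqref{EQ: main} does not directly produce
an isomorphism. We now show that $\|f\|_\infty$ can be replaced by an
integral over the large values of $f$ when $I_m$ is continuous for an Orlicz
norm.

\begin{theorem}\label{THM: Orlicz}
Let $\Phi$ be admissible and $D\in\Sigma^+$. Suppose that
$\|I_m(f)\|\le M\|f\|_\Phi$ for all $f\in L^\infty(D)$ and that
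$\inf\{\|I_m(s)\|:s\text{ is a sign on }D\}>0$. Then there are a subset
$A\in\Sigma^+$ of $D$ and $C\ge1$ such that
\begin{equation}\label{EQ: Orlicz}
\|f\|_2^2\le C\,\|I_m(f)\|+C\int_{\{|f|>1\}}\Phi(C|f|)\,d\mu
\quad\text{for all }f\in L^\infty(A).
\end{equation}
\end{theorem}

\begin{proof}
Choose $\kappa>0$ so that $S=\kappa I_m$ satisfies $\|Ss\|\ge4$ for all signs
$s$ on $D$, and put $L=\max\{1,\kappa M\}$. For $f\in K_D$ define
$$
N(f)=\inf_{h\in L^\infty(D)}\Big(\|S(f+h)\|+\int\Phi(L|h|)\,d\mu\Big).
$$
Then $N(0)=0$ and $|N(f)-N(g)|\le\|S(f-g)\|$, so $N$ is continuous on $K_D$.
By \eqref{EQ: modular},
$$
\|Sh\|\le\|Lh\|_\Phi\le1+\int\Phi(L|h|)\,d\mu
$$
for $h\in L^\infty(D)$. Hence $N(f)\ge\|Sf\|-1$, and $N(s)\ge3$ for every
sign $s$ on $D$. Let $f_0$, $\delta$ and $A_0\subset D$ be given by Lemma
\ref{LEM: variational}.

Take a minimizing sequence $(h_n)$ for $N(f_0)$. It is bounded in $L^2(\mu)$,
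as $\Phi(t)\ge t^2$. The expression to be minimized is convex in $h$, so
convex combinations of the tails of $(h_n)$ again form a minimizing sequence.
By Mazur's lemma, and passing to a subsequence, we may therefore assume that
$(h_n)$ converges a.e. Then there are a subset $A\in\Sigma^+$ of $A_0$ and
$R>0$ such that $|h_n|\le R$ on $A$ for all $n$.

Let $f\in L^\infty(A)$ and write $\delta f=u+v$, where
$u=\delta f\chi_{\{|f|\le1\}}$ and $v=\delta f\chi_{\{|f|>1\}}$. On
$\{|f|>1\}$ we have $|h_n\pm v|\le(R+1)|f|$, and elsewhere $h_n\pm v=h_n$.
Using $h=h_n\pm v$ in the definition of $N(f_0\pm u)$, we obtain
\begin{align*}
N(f_0\pm u)\le{}&\|S(f_0+h_n)\|+\int\Phi(L|h_n|)\,d\mu\\
&+\delta\|Sf\|+\int_{\{|f|>1\}}\Phi\big(L(R+1)|f|\big)\,d\mu.
\end{align*}
The sum of the first two terms tends to $N(f_0)$. Since
$|u|\le\delta\chi_{A_0}$, inequality \eqref{EQ: second} yields
$$
\delta^2\int_{\{|f|\le1\}}f^2\,d\mu\le\delta\kappa\|I_m(f)\|
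+\int_{\{|f|>1\}}\Phi\big(L(R+1)|f|\big)\,d\mu.
$$
On $\{|f|>1\}$ we use $f^2\le\Phi(|f|)$, and \eqref{EQ: Orlicz} follows.
\end{proof}

Power functions give a description of the narrow operators on $L^p(\mu)$ for
$p>2$. Narrowness depends only on the restriction to $L^\infty(\mu)$, so the
result also applies, by restriction, to operators on $L^r(\mu)$ with $r\le2$.

\begin{theorem}\label{THM: Lp}
Let $2<p<\infty$ and $\theta=\frac{p-2}{2p-2}$. For an operator
$T\colon L^p(\mu)\to E$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $T$ is not narrow.
\item[(b)] There are $A\in\Sigma^+$ and $C>0$ such that
$\|f\|_2\le C\|Tf\|^\theta\|f\|_p^{1-\theta}$ for all $f\in L^p(A)$.
\item[(c)] There is $A\in\Sigma^+$ such that $T$ is an isomorphism on every
subspace of $L^p(A)$ isomorphic to $\ell^2$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) Theorem \ref{THM: Orlicz} with $\Phi(t)=t^2+t^p$ gives
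$A\in\Sigma^+$ and $C_1$ such that
$$
\|f\|_2^2\le C_1\|Tf\|+C_1\|f\|_p^p
$$
for $f\in L^\infty(A)$, and by density for $f\in L^p(A)$. For $f\ne0$, apply
this to $tf$, where $t>0$ is defined by
$C_1t^{p-2}\|f\|_p^p=\frac12\|f\|_2^2$. We get $t\|f\|_2^2\le2C_1\|Tf\|$,
that is,
$$
\|f\|_2^{2p-2}\le(2C_1)^{p-1}\|Tf\|^{p-2}\|f\|_p^p.
$$

(b) $\Rightarrow$ (c) By the Kadec--Pe{\l}czy\'nski theorem \cite{KaPe}, the
norms $\|\cdot\|_2$ and $\|\cdot\|_p$ are equivalent on every subspace of
$L^p(\mu)$ isomorphic to $\ell^2$. So (b) bounds $T$ from below on each such
subspace of $L^p(A)$.

(c) $\Rightarrow$ (a) Suppose that $T$ is narrow and let $A\in\Sigma^+$. We
construct signs $r_k$ on $A$ inductively. The values of $r_1,\dots,r_{k-1}$
divide $A$ into $2^{k-1}$ sets. By Remark \ref{REM: meanzero} we can choose a
mean zero sign on each of them so that their sum $r_k$ satisfies
$\|Tr_k\|\le\frac1k$. Then $(r_k)$ is a Rademacher system on $A$. By
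Khintchine's inequality it spans a copy of $\ell^2$, on which $T$ is not an
isomorphism.
\end{proof}

For the inclusion of $L^p(\mu)$ in $L^1(\mu)$, condition (b) is H\"older's
inequality. Testing it on characteristic functions shows that $\theta$ cannot
be increased.

To reach more general domains we use the exponential Orlicz function.

\begin{proposition}\label{PROP: Rademacher}
Suppose that $m$ is not narrow and that $\|I_m(f)\|\le\rho(f)$ on
$L^\infty(\mu)$, where $\rho$ is locally $G$-bounded. Then there are
$A\in\Sigma^+$ and $c_1,c_2>0$ such that
$$
c_1\Big(\sum a_k^2\Big)^{\frac12}\le\Big\|I_m\Big(\sum a_kr_k\Big)\Big\|
\le\rho\Big(\sum a_kr_k\Big)\le c_2\Big(\sum a_k^2\Big)^{\frac12}
$$
for every Rademacher system $(r_k)$ on $A$ and every finite sequence $(a_k)$.
\end{proposition}

\begin{proof}
The set given by Theorem \ref{THM: dichotomy}.(b) contains some
$D\in\Sigma^+$ with $\rho\le M\|\cdot\|_G$ on $L^\infty(D)$. By
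\eqref{EQ: main}, $\|I_m(s)\|$ is bounded away from $0$ on the signs on $D$.
So \eqref{EQ: Orlicz} holds with $\Phi(t)=e^{t^2}-1$ on a subset
$A\in\Sigma^+$ of $D$. The upper estimate, with $c_2=2M$, follows from
\eqref{EQ: subgaussian}.

For the lower one, let $\xi=\sum a_kr_k$ with $\sum a_k^2=1$. With $C$ as in
\eqref{EQ: Orlicz}, fix $t>0$ so small that $C^2t^2\le\frac18$ and
$\sqrt2\,Ce^{-1/(8t^2)}\le\frac{t^2}2$. On $\{|t\xi|>1\}$ we have
$$
\Phi(C|t\xi|)\le e^{\xi^2/8}\le e^{-1/(8t^2)}e^{\xi^2/4}.
$$
Applying \eqref{EQ: Orlicz} to $t\xi$ and using \eqref{EQ: subgaussian}, we
obtain
$$
t^2\mu(A)\le Ct\|I_m(\xi)\|+\tfrac12t^2\mu(A).
$$
So we can take $c_1=t\mu(A)/(2C)$.
\end{proof}

We can now solve the problem of Plichko and Popov.

\begin{theorem}\label{THM: PP}
Let $X(\mu)$ be a quasi-B.f.s.\ which is either $q$-concave for some
$q<\infty$, or $\sigma$-order continuous with $G\subset X(\mu)$. Then every
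$\ell^2$-singular operator from $X(\mu)$ into a Banach space is narrow. In
particular, every strictly singular operator from $L^p(\mu)$,
$1\le p<\infty$, into a Banach space is narrow.
\end{theorem}

\begin{proof}
Suppose that $T\colon X(\mu)\to E$ is not narrow. The function
$\rho(f)=\|T\|\,\|f\|_{X(\mu)}$ is locally $G$-bounded. This follows from
Lemma \ref{LEM: local} in the first case and from the continuity of the
inclusion in the second. Proposition \ref{PROP: Rademacher}, applied to
$m_T$, provides a Rademacher system $(r_k)$ such that both
$(r_k)\subset X(\mu)$ and $(Tr_k)\subset E$ are equivalent to the unit vector
basis of $\ell^2$. Hence $T$ is not $\ell^2$-singular.
\end{proof}

For rearrangement invariant spaces the condition involving $G$ is also
necessary.

\begin{corollary}\label{COR: ri}
For a separable rearrangement invariant Banach function space $X$ on $[0,1]$,
the following conditions are equivalent:
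\begin{itemize}
\item[(a)] $G\subset X$.
\item[(b)] Every $\ell^2$-singular operator from $X$ into a Banach space is
narrow.
\item[(c)] Every strictly singular operator from $X$ into a Banach space is
narrow.
\end{itemize}
\end{corollary}

\begin{proof}
Being separable, $X$ is $\sigma$-order continuous. So Theorem \ref{THM: PP}
gives (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (c) is clear. If
$G\not\subset X$, then the inclusion $X\subset L^1[0,1]$ is strictly singular
by a theorem of Hern\'andez, Novikov and Semenov \cite{HNS}, see also
\cite{AHS}. This inclusion is not narrow, so (c) fails.
\end{proof}

The inclusion just used is $1$-concave. Thus a $q$-concave operator can be
strictly singular without being narrow. However, a copy of $\ell^2$ always
appears once the operator is extended to its optimal $q$-concave domain.

\begin{corollary}
Let $T\colon X(\mu)\to E$ be a $q$-concave operator on a $\sigma$-order
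continuous quasi-B.f.s. If its maximal $q$-concave extension
$I_{m_T}\colon qL^1(m_T)\to E$ is $\ell^2$-singular, then $T$ is narrow.
\end{corollary}

\begin{proof}
By \cite[Proposition 3.2 and Corollary 4.6]{DS}, the space $qL^1(m_T)$ is
$q$-concave and contains the bounded functions. Its quasi-norm $\rho$
satisfies $\|I_{m_T}(f)\|\le\rho(f)$, and it is locally $G$-bounded by Lemma
\ref{LEM: local}. If $T$ is not narrow, Proposition \ref{PROP: Rademacher}
shows that the extension fixes a copy of $\ell^2$.
\end{proof}

Rosenthal proved that an operator $T\colon L^1[0,1]\to L^1[0,1]$ is narrow
unless it is an isomorphism on $L^1(A)$ for some set $A$ of positive measure,
see \cite{MPRS,PR}. We finish the section by showing that this fails for
$1<p<2$.

\begin{proposition}\label{PROP: shift}
For $1<p<2$ there is an operator $T\colon L^p[0,1]\to L^p[0,1]$ which is not
narrow and is not an isomorphism on $L^p(A)$ for any set $A$ of positive
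measure.
\end{proposition}

\begin{proof}
For a dyadic interval $I$ with left half $I^-$ and right half $I^+$, let
$h_I=\chi_{I^-}-\chi_{I^+}$. Recall that for $1<r<\infty$ the norm of
$\sum b_Ih_I$ in $L^r$ is equivalent to that of its square function
$(\sum b_I^2\chi_I)^{1/2}$, see \cite[\S\,2.c]{LT}. Define
$Bh_{I^-}=2^{-1/p}h_I$, and let $B$ vanish on the other Haar functions and on
the constants. The adjoint sends $h_I$ to $2^{1-1/p}h_{I^-}$, so it at most
doubles the square function. Hence $B$ is bounded on $L^p$. Its norm on $L^2$
is $\beta=2^{1/2-1/p}<1$.

Let $T=\mathrm{Id}-B$. For every sign $s$ on $[0,1]$ we have
$\|Ts\|_p\ge\int_0^1s\,Ts\ge1-\beta$, so $T$ is not narrow.

Given a dyadic interval $I_0$, put $I_j=I_{j-1}^-$,
$e_j=|I_j|^{-1/p}h_{I_j}$ and $f=e_1+\dots+e_n$. Since $Be_j=e_{j-1}$, we
have $\|Tf\|_p=\|e_n-e_0\|_p\le2$. The square function of $f$ is at least
$|I_j|^{-1/p}$ on each of the disjoint sets $I_j^+$, $1\le j\le n$. So
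$\|f\|_p\ge c_pn^{1/p}$.

Let now $A$ have positive measure and fix $n$. We have
$|f|\le n2^{n/p}|I_0|^{-1/p}\chi_{I_0}$. By Lebesgue's density theorem we can
therefore choose $I_0$ so that $\|f-f\chi_A\|_p\le1$. Then
$\|T(f\chi_A)\|_p\le2+\|T\|$, while $\|f\chi_A\|_p\ge c_pn^{1/p}-1$. As $n$
is arbitrary, $T$ is not bounded below on $L^p(A)$.
\end{proof}

\section{Banach spaces with the Lyapunov property}

We turn to the range space. The first result holds for all Banach spaces and
says that the measure $A\mapsto\chi_A\in L^1[0,1]$ is essentially the only
obstruction to Lyapunov's theorem. Let
$$
Q=\{f\in L^1[0,1]:0\le f\le1\}
$$
be the closed convex hull of its range, with the norm topology.

\begin{theorem}\label{THM: interval}
A Banach space $E$ fails the Lyapunov property if and only if there is an
affine homeomorphism from $Q$ onto a subset of $E$.
\end{theorem}

\begin{proof}
Suppose that $m$ is an $E$-valued measure which is not narrow, and let $A$ be
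as in Theorem \ref{THM: dichotomy}.(c). As $\mu_A$ is nonatomic, there is a
measure preserving map $\tau\colon(A,\mu_A)\to[0,1]$. The map
$f\mapsto I_m\big((f\circ\tau)\chi_A\big)$ is the required homeomorphism.

Conversely, let $J\colon Q\to E$ be an affine homeomorphism onto its image.
After a translation, $J(0)=0$. The set function $m(A)=J(\chi_A)$ is additive
because $J$ is affine, and countably additive because $J$ is continuous. It
vanishes on the Lebesgue null sets, so it is nonatomic. Since
$\|\chi_A-\frac12\|_1=\frac12$ for all $A$, the vector
$\frac12m([0,1])=J(\frac12)$ is not in the closure of the range of $m$. So
this closure is not convex.
\end{proof}

In two large classes of spaces, $Q$ can be replaced by a linear obstruction.
The first class contains all uniformly convex spaces and all $q$-concave
Banach lattices. The second contains the spaces $c_0$ and $\ell^p$ treated in
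\cite{KS}. For the second class we combine \eqref{EQ: main} with a blocking
of the Haar system, as in \cite{MPRS}, and with the classical complex Riesz
products.

\begin{theorem}\label{THM: Lyapunov}
Suppose that $E$ has finite cotype, or that $E$ is isomorphic to a subspace
of a space with an unconditional basis. Then the following conditions are
equivalent:
\begin{itemize}
\item[(a)] The range of every nonatomic $E$-valued measure has convex closure.
\item[(b)] $E$ has no subspace isomorphic to $\ell^2$.
\end{itemize}
\end{theorem}

\begin{proof}
The measure $A\mapsto\chi_A\in L^2[0,1]$ gives (a) $\Rightarrow$ (b). For the
converse, let $m$ be an $E$-valued measure which is not narrow. We have to
find a copy of $\ell^2$ in $E$.

Suppose first that $E$ has finite cotype. By Maurey's theorem
\cite[Theorem 11.14]{DJT}, every operator from $L^\infty(\mu)$ into $E$ is
$q$-summing for some $q<\infty$. For $I_m$ this says that
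$\rho(f)=\|I_m(f)\|$ satisfies the hypothesis of Lemma \ref{LEM: local}.
Proposition \ref{PROP: Rademacher} now gives a sequence $(I_m(r_k))$
equivalent to the unit vector basis of $\ell^2$.

Suppose next that $E\subset U$, where, after renorming, $U$ has a
$1$-unconditional basis. Let $M$ be the norm of
$I_m\colon L^\infty(\mu)\to E$. By Theorem \ref{THM: dichotomy} there are
$A\in\Sigma^+$ and $C>0$ such that
\begin{equation}\label{EQ: normalized}
\int f^2\,d\mu_A\le C\|I_m(f)\|\,\|f\|_\infty
\quad\text{for all }f\in L^\infty(A).
\end{equation}
Put $\varepsilon=1/(16C)$. Let $t$ run over the finite sequences of $\pm1$,
in order of increasing length $|t|$, and set $A_\emptyset=A$. We choose
inductively a mean zero sign $h_t$ on $A_t$ and a finitely supported vector
$u_t\in U$, and then define $A_{(t,\pm1)}=\{h_t=\pm1\}$. We require that the
vectors $u_t$ have disjoint supports and that
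$$
\sum_t\|I_m(h_t)-u_t\|\le\varepsilon.
$$
This is possible because $I_m$ maps a Rademacher system on $A_t$ to a weakly
null sequence.

For a finitely supported family $b=(b_t)$ write $\|b\|_U=\|\sum b_tu_t\|$. By
unconditionality, $|b|\le|b'|$ implies $\|b\|_U\le\|b'\|_U$. Moreover,
\begin{equation}\label{EQ: blocks}
\Big|\,\Big\|I_m\Big(\sum b_th_t\Big)\Big\|-\|b\|_U\Big|
\le\varepsilon\max_t|b_t|.
\end{equation}

The functions $r_k=\sum_{|t|=k-1}h_t$ form a Rademacher system on $A$. Let
$\xi=\sum_{k=1}^na_kr_k$ with $\sum a_k^2=1$. Then $\xi=\sum b_th_t$, where
$b_t=a_k$ for $|t|=k-1$. Consider the complex functions $P_0=\chi_A$ and
$P_k=P_{k-1}(1+ia_kr_k)$. On $A$ they satisfy $1\le|P_k|\le\sqrt e<2$. Since
$P_{k-1}$ is constant on $A_t$ for $|t|=k-1$, we can write
$$
P_n-P_0=\sum_{k=1}^nia_kP_{k-1}r_k=\sum_t(b'_t+ib''_t)h_t
$$
with real coefficients such that $|b_t|\le|b'_t+ib''_t|\le2|b_t|\le2$. The
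real part $f'=\sum b'_th_t$ and the imaginary part $f''=\sum b''_th_t$
satisfy $\|f'\|_\infty\le3$ and $\|f''\|_\infty\le2$. From
$|b|\le|b'|+|b''|$ and \eqref{EQ: blocks} we get
$$
\|I_m(\xi)\|\le\|I_m(f')\|+\|I_m(f'')\|+5\varepsilon\le5M+5\varepsilon.
$$
By independence, $\int f''r_k\,d\mu_A=a_k$ for $k\le n$. So
$\int(f'')^2d\mu_A\ge1$ by Bessel's inequality. From \eqref{EQ: normalized},
$|b''|\le2|b|$ and \eqref{EQ: blocks} we get
$$
\frac1{2C}\le\|I_m(f'')\|\le2\|b\|_U+2\varepsilon\le2\|I_m(\xi)\|+4\varepsilon.
$$
Thus $\|I_m(\xi)\|\ge1/(8C)$, and $(I_m(r_k))$ is equivalent to the unit
vector basis of $\ell^2$.
\end{proof}

This settles the question for Dedekind $\sigma$-complete Banach lattices.
Recall that a Banach lattice is \emph{atomic} if it coincides with the band
generated by its atoms.

\begin{corollary}\label{COR: lattices}
A Dedekind $\sigma$-complete Banach lattice $F$ has the Lyapunov property if
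and only if it is atomic and has no subspace isomorphic to $\ell^2$.
\end{corollary}

\begin{proof}
Under either condition $F$ does not contain $\ell^2$, and hence it does not
contain $\ell^\infty$. So $F$ is order continuous
\cite[Propositions 1.a.7 and 1.a.8]{LT}.

If $F$ is atomic, each separable subspace lies in the closed span of
countably many disjoint atoms, which form an unconditional basic sequence. By
Theorem \ref{THM: Lyapunov} all separable subspaces have the Lyapunov
property. As $Q$ is separable, $F$ has it too, by Theorem
\ref{THM: interval}.

If $F$ is not atomic, take $e>0$ disjoint from all atoms. By
\cite[Theorem 1.b.14]{LT}, the band generated by $e$ is an order continuous
Banach function space $X(\nu)$ over a nonatomic probability $\nu$, with
$L^\infty(\nu)\subset X(\nu)\subset L^1(\nu)$. The measure
$A\mapsto\chi_A\in X(\nu)$ is not narrow.
\end{proof}

\begin{remark}
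It is known that some hypothesis on $E$ is needed in Theorem
\ref{THM: Lyapunov}, cf.\ \cite{Vl}. For an example, take the Lorentz space
$\Lambda_\phi$ on $[0,1]$ with $\phi(t)=\log^{-1/4}(e^2/t)$. It fails the
Lyapunov property by Corollary \ref{COR: lattices}. Comparing the norms of
characteristic functions shows that $G\not\subset\Lambda_\phi$, so the
inclusion $\Lambda_\phi\subset L^1[0,1]$ is strictly singular \cite{HNS}. By
the Kadec--Pe{\l}czy\'nski method, every infinite dimensional closed subspace
then contains an almost disjoint normalized sequence, and therefore a copy of
$\ell^1$ \cite{FJT}. Hence $\Lambda_\phi$ does not contain $\ell^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHS} S. V. Astashkin, F. L. Hern\'andez and E. M. Semenov,
\emph{Strictly singular inclusions of rearrangement invariant spaces and
Rademacher spaces}, Studia Math. \textbf{193} (2009).

\bibitem{BR} J. Bourgain and H. P. Rosenthal, \emph{Applications of the
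theory of semi-embeddings to Banach space theory}, J. Funct. Anal.
\textbf{52} (1983).

\bibitem{CJJS} J. M. Calabuig, E. Jim\'enez Fern\'andez, M. A. Juan and
E. A. S\'anchez P\'erez, \emph{Optimal extensions of compactness properties
for operators on Banach function spaces}, Topology Appl. \textbf{203} (2016).

\bibitem{DS} O. Delgado and E. A. S\'anchez P\'erez, \emph{Optimal domain of
$q$-concave operators and vector measure representation of $q$-concave Banach
lattices}, arXiv preprint, November 2015.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing
Operators}, Cambridge University Press, 1995.

\bibitem{DU} J. Diestel and J. J. Uhl, \emph{Vector Measures}, Math. Surveys
15, Amer. Math. Soc., 1977.

\bibitem{FJT} T. Figiel, W. B. Johnson and L. Tzafriri, \emph{On Banach
lattices and spaces having local unconditional structure, with applications
to Lorentz function spaces}, J. Approx. Theory \textbf{13} (1975).

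\bibitem{FR} J. Flores and C. Ruiz, \emph{Domination by positive narrow
operators}, Positivity \textbf{7} (2003).

\bibitem{HNS} F. L. Hern\'andez, S. Ya. Novikov and E. M. Semenov,
\emph{Strictly singular embeddings between rearrangement invariant spaces},
Positivity \textbf{7} (2003).

\bibitem{KaPe} M. I. Kadec and A. Pe{\l}czy\'nski, \emph{Bases, lacunary
sequences and complemented subspaces in the spaces $L_p$}, Studia Math.
\textbf{21} (1962).

\bibitem{KaPo} V. M. Kadets and M. M. Popov, \emph{On the Liapunov convexity
theorem with applications to sign-embeddings}, Ukrainian Math. J.
\textbf{44} (1992).

\bibitem{KS} V. M. Kadets and G. Shekhtman, \emph{The Lyapunov theorem for
$\ell_p$-valued measures}, St. Petersburg Math. J. \textbf{4} (1993).

\bibitem{Li} J. Lindenstrauss, \emph{A short proof of Liapounoff's convexity
theorem}, J. Math. Mech. \textbf{15} (1966).

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces
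II}, Springer, 1979.

\bibitem{MPRS} V. Mykhaylyuk, M. Popov, B. Randrianantoanina and
G. Schechtman, \emph{Narrow and $\ell_2$-strictly singular operators from
$L_p$}, Israel J. Math. \textbf{203} (2014).

\bibitem{ORS} S. Okada, W. J. Ricker and E. A. S\'anchez P\'erez,
\emph{Optimal Domain and Integral Extension of Operators Acting in Function
Spaces}, Birkh\"auser, 2008.

\bibitem{PP} A. M. Plichko and M. M. Popov, \emph{Symmetric function spaces
on atomless probability spaces}, Dissertationes Math. \textbf{306} (1990).

\bibitem{PR} M. Popov and B. Randrianantoanina, \emph{Narrow Operators on
Function Spaces and Vector Lattices}, De Gruyter, 2013.

\bibitem{St} C. Stegall, \emph{Optimization of functions on certain subsets
of Banach spaces}, Math. Ann. \textbf{236} (1978).

\bibitem{Uhl} J. J. Uhl, \emph{The range of a vector-valued measure}, Proc.
Amer. Math. Soc. \textbf{23} (1969).

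\bibitem{Vl} O. Vladimirskaya, \emph{Classes of Banach spaces connected with
the Lyapunov convexity theorem}, Thesis, Freie Universit\"at Berlin, 1999.

\bibitem{YH} K. Yosida and E. Hewitt, \emph{Finitely additive measures},
Trans. Amer. Math. Soc. \textbf{72} (1952).

\end{thebibliography}

\end{document}
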